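\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\gperp}{\perp_G}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{The Spectral Density of the Wilson--Dirac Operator}
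\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hermitian Wilson--Dirac operator of four dimensional lattice gauge theory has a spectral density: its infinite volume density of states is absolutely continuous, with a density in $L^p$ for some $p>1$. This follows from a Wegner estimate that is linear in the volume and holds at all energies, including zero. We allow any compact connected gauge group, any representation without invariant vectors, any gauge coupling and any finite hopping parameter, with or without dynamical quarks.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Many of the basic questions of lattice QCD are phrased in terms of the spectral density of the Hermitian Wilson--Dirac operator, $H=\gamma_5D$ \cite{Wilson}. The chiral condensate is read off from this function through the Banks--Casher relation \cite{BC,GL}. Its value at zero serves as an order parameter for the Aoki phase \cite{Aoki,DSV}. The eigenvalues near zero govern the stability of simulations \cite{DD} and the locality of the overlap operator \cite{Neu,HJL}.

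For a spectral theorist, $H$ is a random operator whose randomness is the gauge field. Bach and Kurig \cite{BK} proved that its integrated density of states exists in the thermodynamic limit. That produces a measure. Whether this measure has a density, as is routinely assumed, has to our knowledge remained open. The usual proofs of such results need a parameter in which the eigenvalues are monotone, and there is none here. Moreover, the link variables are dependent and non-commuting, and the hopping matrices are not invertible.

We will prove three things:

(1) \emph{A Wegner estimate}. The expected number of eigenvalues of $H$ on a torus $\Lambda$ that lie in a Borel set $S$ is at most $C|\Lambda||S|^\alpha$, with $C$ and $\alpha>0$ independent of $\Lambda$ and $S$.

(2) \emph{Existence of the spectral density}. The density of states has neither atoms nor a singular continuous part, and its density is in $L^p$ for some $p>1$.

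(3) \emph{Absence of currentless solutions}. On a cube of a certain fixed size, and for almost every gauge field, a solution of $H\psi=\lambda\psi$ that carries no color current must vanish at the center.

The third result is the heart of the matter. The currents are the derivatives of an eigenvalue with respect to the link variables, so (3) says that eigenvalues move when the gauge field does. They move algebraically, and this replaces monotonicity. We should say at once that we do not prove that the density is bounded. Our $\alpha$ is not explicit, and our constants are not uniform in the continuum limit.

Section \ref{s2} recalls earlier work. Section \ref{s3} defines the model and states (1) and (2) precisely. Section \ref{s4} averages over a single link. Section \ref{s5} solves a Cauchy problem for the Wilson--Dirac equation and uses it in a dimension count, and Section \ref{s6} proves (3). Section \ref{s7} puts the pieces together and Section \ref{s8} lists some open questions. An appendix collects what we need about semialgebraic sets.

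\section{Background on Wegner Estimates}\label{s2}

The model for what we are after is the Anderson model.

\begin{fact}[Wegner \cite{Weg}]
For the discrete Laplacian plus an i.i.d.\ potential with a bounded density, the expected number of eigenvalues in $S$ is at most $C|\Lambda||S|$.
\end{fact}

Ergodicity alone gives much less.

\begin{fact}
For a discrete Schr\"odinger operator with a bounded ergodic potential, the integrated density of states is continuous, indeed log-H\"older continuous \cite{CS,DS}. It need not be absolutely continuous \cite{CKM}.
\end{fact}

For some non-monotone potentials, analyticity in the random variables can be used instead; see Bourgain \cite{Bou2} and Elgart--Shamis--Sodin \cite{ESS}. For gauge fields, Klopp--Nakamura--Nakano--Nomura \cite{KNNN} treated a two dimensional $U(1)$ model in which the fluxes cancel in pairs. The result closest to ours is the following.

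\begin{fact}[Erd\H{o}s--Hasler \cite{EH}]
Consider the magnetic Laplacian on $\bbZ^2$ with independent fluxes whose densities are uniformly $C^2$ and supported away from $0$ and $\pi$. For intervals $S$ below a fixed energy $E^*<4-\sqrt8$, the expected number of eigenvalues in $S$ is at most $C|\Lambda|^4|S|$.
\end{fact}

The idea of replacing monotonicity by a lower bound on the current of an eigenfunction is due to Erd\H{o}s and Hasler. They get their bound from a plaquette on which the eigenfunction has no zero, where the flux forces a current. That mechanism is not available for spinors: the current on a link can vanish for every value of the link variable although $\psi$ is non-zero at both ends.

For the Wilson--Dirac operator itself, we mention two results.

\begin{fact}[Bach--Kurig \cite{BK}]
For an ergodic gauge field, the integrated density of states exists and is almost surely independent of the configuration.
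\end{fact}

\begin{fact}[Hern\'andez--Jansen--L\"uscher \cite{HJL}]
At bare mass $-1$, if every plaquette variable is sufficiently close to the identity, then $H$ has a gap around zero.
\end{fact}

For the Wilson action at finite coupling, the last hypothesis fails on a positive density of plaquettes.

\section{Definition of the Model and the Main Theorems}\label{s3}

Let $G$ be a closed connected subgroup of $U(N)$ that fixes no non-zero vector of $\bbC^N$. This covers every compact connected gauge group in every representation without invariant vectors, since one can pass to the image of the representation. With $dg$ the normalized Haar measure, we have
\begin{equation}\label{3.1}
\int_G g\,dg=0.
\end{equation}

Let $\Lambda$ be $\bbZ^4$ or a four dimensional discrete torus with sides at least $3$. A \emph{gauge field} assigns $U_e=U(x,x+e_\mu)\in G$ to each link $e=(x,x+e_\mu)$, and we put $U(y,x)=U(x,y)^{-1}$. Let $\gamma_1,\dots,\gamma_4$ be anticommuting Hermitian $4\times4$ matrices with $\gamma_\mu^2=1$, and let $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$. For the eight unit vectors $n=\pm e_\mu$, put $P_n=\frac12(1\mp\gamma_\mu)$. We abbreviate
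\[
P_\mu=\tfrac12(1-\gamma_\mu),\qquad P_\mu^+=\tfrac12(1+\gamma_\mu).
\]
The \emph{Wilson--Dirac operator} acts on $\ell^2(\Lambda;\bbC^4\otimes\bbC^N)$ by
\begin{equation}\label{3.2}
(D\psi)(x)=M\psi(x)-\sum_nP_nU(x,x+n)\psi(x+n).
\end{equation}
Here $M$ is real, $M-4$ is the bare mass and $1/(2M)$ is the hopping parameter. The $\gamma$'s act on the first factor and $G$ on the second. The operator $H=\gamma_5D$ is self-adjoint. For each $\mu$, the terms $n=\pm e_\mu$ add up to a unitary, so $\norm{H}\le|M|+4$.

We call a probability measure $\bbP$ on gauge fields \emph{$K$-regular} if, for each link $e$ and each measurable $f\ge0$,
\begin{equation}\label{3.3}
\bbE f(U)\le K\,\bbE\int_Gf(U|_{U_e=g})\,dg.
\end{equation}
In words, the conditional density of one link, given the others, is at most $K$. Iterating, the joint density of any $j$ links is at most $K^j$. Since it suffices to test \eqref{3.3} on continuous functions of finitely many links, infinite volume limits of $K$-regular measures are $K$-regular. The measures of lattice QCD are of this kind:

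\begin{proposition}\label{P3.1}
Let $\beta\in\bbR$, $s_1,\dots,s_k>0$ and $M_1,\dots,M_k\in\bbR$, with $k=0$ allowed. Suppose that $\bbP$ is a probability measure on a torus whose density is proportional to
\[
\exp\Bigl(\beta\sum_{\text{plaquettes }p}\operatorname{Re}\Tr U_p\Bigr)\prod_{j=1}^k|\det D(M_j)|^{s_j}.
\]
Then $\bbP$ is $K$-regular, with $K$ depending only on $G$, $\beta$ and the $s_j$.
\end{proposition}

\begin{proof}
Fix all links but one. That link lies on six plaquettes, so the exponent varies by at most $12|\beta|N$. Each determinant is a polynomial of degree at most $8N$ in the entries of $U_e$ and their conjugates. So it lies in a fixed finite dimensional space, $\mathcal V$, of functions on $G$. Since $G$ is connected, a non-zero element of $\mathcal V$ is non-zero almost everywhere. Thus $\int\prod_j|p_j|^{s_j}dg$ is continuous and positive on the compact set of $(p_j)\in\mathcal V^k$ with all $\norm{p_j}_\infty=1$. Hence the supremum of the weight is at most a constant times its mean.
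\end{proof}

Here is our main result. We write $|S|$ for Lebesgue measure and $\chi_S$ for the characteristic function.

\begin{theorem}[Wegner Estimate]\label{T3.2}
Let $G$ be as above and let $I\subset\bbR\setminus\{0\}$ be compact. There are $\alpha\in(0,1)$ and $L_0$, and for each $K$ a constant $C$, so that
\begin{equation}\label{3.4}
\bbE\Tr\chi_S(H)\le C\,|\Lambda|\,|S|^\alpha
\end{equation}
for every torus $\Lambda$ with sides at least $L_0$, every $K$-regular $\bbP$, every $M\in I$ and every Borel set $S\subset\bbR$.
\end{theorem}

\begin{remarks}
1. No independence, mixing or translation invariance is assumed. The exponent does not depend on $K$, so it does not depend on the coupling.

2. The proof also covers antiperiodic boundary conditions, since the extra signs can be gauged away on any cube.
\end{remarks}

For a translation invariant $\bbP$ on $\bbZ^4$, the \emph{density of states} is the probability measure
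\[
k(S)=\frac1{4N}\,\bbE\Tr\bigl[\chi_S(H)(0,0)\bigr].
\]

\begin{theorem}[Existence of the Spectral Density]\label{T3.3}
Let $\bbP$ be a translation invariant $K$-regular measure on $\bbZ^4$ and let $M\ne0$. Then $k(S)\le C|S|^\alpha$ for all Borel sets $S$. In particular, $dk=\rho(\lambda)\,d\lambda$, where $\rho\in L^p$ for all $1\le p<1/(1-\alpha)$.
\end{theorem}

Because zero energy is included, we also get information about the spectral gap in finite volume and about $\sgn(H)$, from which the overlap operator is built.

\begin{corollary}\label{C3.4}
{\rm(a)} In Theorem \ref{T3.2}, the probability that $H$ has an eigenvalue in $[-\varepsilon,\varepsilon]$ is at most $C|\Lambda|(2\varepsilon)^\alpha$.

{\rm(b)} In Theorem \ref{T3.3}, for integers $j\ge1$,
\[
\sum_{|y|_1>j}\bbE\,\norm{\sgn(H)(0,y)}_{\rm HS}^2\le C'j^{-\alpha/2}.
\]
\end{corollary}

\section{Averaging Over One Link}\label{s4}

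It will be important to work over the reals. View $\bbC^4\otimes\bbC^N$ as a real Euclidean space, and write it as an orthogonal sum of subspaces that are irreducible for the joint action of $G$ and $\gamma_1,\dots,\gamma_4$. Then $H$, as a real symmetric operator, is the corresponding direct sum. So it suffices to prove \eqref{3.4} for each summand.

\emph{From now on, $\psi$ takes values in one such irreducible real subspace, $\calK$, of dimension $\nu$, and all inner products are real.} Note that \eqref{3.1} holds on $\calK$.

The elements $X$ of the Lie algebra of $G$ with $e^{2\pi X}=1$ span it, since they span the Lie algebra of every maximal torus. Fix a basis $X_1,\dots,X_{\dim G}$ of such elements. For $e=(x,x+e_\mu)$, let $H_{e,j}(\theta)$ be $H$ with $U_e$ replaced by $e^{\theta X_j}U_e$. The \emph{currents} of $\psi$ on $e$ are
\begin{equation}\label{4.1}
J_{e,j}(\psi)=\jap{\psi,H_{e,j}'(0)\psi}=-2\jap{\psi(x),\gamma_5P_\mu X_jU_e\psi(x+e_\mu)},
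\end{equation}
and we put $|J_e(\psi)|=\sum_j|J_{e,j}(\psi)|$.

On a torus, let $\Pi_\lambda$ be the eigenprojections of $H$, and define, with the trace norm,
\[
\Phi_e(S)=\sum_j\sum_{\lambda\in S}\norm{\Pi_\lambda H'_{e,j}(0)\Pi_\lambda}_1.
\]
For any orthonormal basis of eigenvectors, $H\psi_i=\lambda_i\psi_i$, we have
\begin{equation}\label{4.2}
\sum_{i:\,\lambda_i\in S}|J_e(\psi_i)|\le\Phi_e(S).
\end{equation}

\begin{lemma}\label{L4.1}
If $\bbP$ is $K$-regular, then $\bbE\,\Phi_e(S)\le C_GK|S|$, where $C_G$ depends only on $G$.
\end{lemma}

\begin{proof}
Fix $U$ and $j$. By Rellich's theorem \cite[Section II.6]{Kato}, the eigenvalues of $H_{e,j}(\theta)$ can be labeled as real analytic functions $\lambda_i(\theta)$. Their derivatives are the eigenvalues of the compressions of $H_{e,j}'(\theta)$ to the eigenspaces. So the integral of the $j$th term of $\Phi_e(S)$ along this circle of gauge fields is
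\begin{equation}\label{4.3}
\int_0^{2\pi}\sum_i|\lambda_i'(\theta)|\,\chi_S(\lambda_i(\theta))\,d\theta
=\int_S\#\{(i,\theta)\mid\lambda_i(\theta)=\lambda\}\,d\lambda.
\end{equation}

The link $e$ enters only $2\nu$ rows of $H$. Thus $\det(H_{e,j}(\theta)-\lambda)=\prod_i(\lambda_i(\theta)-\lambda)$ is a trigonometric polynomial of degree at most $2\nu\norm{X_j}$. It vanishes identically only when $\lambda$ is the value of a constant branch, which excludes finitely many $\lambda$. So \eqref{4.3} is at most $4\nu\norm{X_j}|S|$.

Now integrate over $U_e$, use the invariance of Haar measure, sum over $j$ and apply \eqref{3.3}.
\end{proof}

So eigenfunctions that carry current cannot concentrate on a small set of energies. It remains to show that they do carry current.

\section{The Cauchy Problem and a Dimension Count}\label{s5}

We use the sup norm on $\bbZ^4$ and let $B_\ell=\{|x|\le\ell\}$. The links of a set are those with both ends in it. Given a gauge field on the links of $B_\ell$, a \emph{solution on $B_\ell$} consists of $(\lambda,M)\in\bbR^2\setminus\{(0,0)\}$ and $\psi:B_\ell\to\calK$ with $H\psi=\lambda\psi$ on $B_{\ell-1}$. It is \emph{currentless} if $|J_e(\psi)|=0$ for all links of $B_\ell$. This section and the next prove

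\begin{theorem}\label{T5.1}
There is an $L$, depending only on $\nu$, so that for Haar almost every gauge field on $B_L$, every currentless solution on $B_L$ has $\psi(0)=0$.
\end{theorem}

\begin{remark}
One has to exclude $\lambda=M=0$. In that case the restriction of any solution to the even sublattice is a solution without current.
\end{remark}

We begin by solving the equation forward in a diagonal direction. Call $t(x)=x_1+x_2$ the \emph{time}, and call the vectors $\pm e_3,\pm e_4$ \emph{horizontal}. Put
\begin{equation}\label{5.1}
R(x)=(M-\lambda\gamma_5)\psi(x)-\sum_{n\ne e_1,e_2}P_nU(x,x+n)\psi(x+n).
\end{equation}
This involves $\psi$ only at times up to $t(x)$. The eigenvalue equation at $x$ reads
\begin{equation}\label{5.2}
R(x)=P_1U(x,x+e_1)\psi(x+e_1)+P_2U(x,x+e_2)\psi(x+e_2).
\end{equation}
Define
\begin{equation}\label{5.3}
a(y)=2P_2^+R(y-e_1),\qquad b(y)=2P_1^+R(y-e_2).
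\end{equation}
By \eqref{5.2}, $U(y,y-e_1)a(y)=2P_2^+P_1\psi(y)$ and $U(y,y-e_2)b(y)=2P_1^+P_2\psi(y)$. Since $P_2^+P_1+P_1^+P_2=\frac12$,
\begin{equation}\label{5.4}
\psi(y)=U(y,y-e_1)\,a(y)+U(y,y-e_2)\,b(y).
\end{equation}

Write $x\prec y$ if $0<|y-x|\le t(y)-t(x)$. This relation is transitive.

\begin{lemma}\label{L5.2}
Let $\psi,\psi'$ be solutions on $B_\ell$, $\ell\ge2$, for gauge fields $U,U'$ and the same $(\lambda,M)$. Suppose that $\psi=\psi'$ on $B_\ell\setminus B_{\ell-2}$. If $U=U'$ on every link having an end $x\prec y$, then $\psi(y)=\psi'(y)$.
\end{lemma}

\begin{proof}
For $y\in B_{\ell-2}$, the right side of \eqref{5.4} involves only values $\psi(x)$ with $x\in B_\ell$ and $x\prec y$, and links with an end at $y-e_1$ or $y-e_2$. Use induction on $t(y)$.
\end{proof}

After permuting indices, all of this holds equally for the time function $x_3+x_4$. We will need both.

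That a solution is determined by boundary data is also what drives the continuity results in \cite{CS,DS}. We use it differently. There are few boundary data compared to links, so fixing them should leave most link variables free. Since a solution might have a very thin support, ``few'' has to be measured against the size of the support.

Put $\varepsilon=[3\cdot61^4(\nu+2)]^{-1}$. Let $L$ be a multiple of $12$ so large that $(1+\varepsilon)^{L/12}>|B_L|$. Consider a solution on $B_L$ with $\psi(0)\ne0$, and let $n_\ell$ be the number of points of its support in $B_\ell$. By the choice of $L$, some $\ell\in\{12,24,\dots,L\}$ has
\begin{equation}\label{5.5}
1\le\sigma\equiv n_\ell-n_{\ell-12}\le\varepsilon\,n_{\ell-12}.
\end{equation}
The lower bound comes from Lemma \ref{L5.2} with $\psi'=0$.

\emph{Suppose that Theorem \ref{T5.1} is false for this $L$.} There are finitely many possible supports. So there are an $\ell$ and a set $\Sigma\subset B_\ell$, obeying \eqref{5.5}, such that a positive measure set of gauge fields on $B_\ell$ admit a currentless solution on $B_\ell$ with support exactly $\Sigma$. These conditions are semialgebraic. By Lemma \ref{LA.1}, there are a non-empty connected open set, $\calO$, of gauge fields on $B_\ell$ and a real analytic map
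\begin{equation}\label{5.6}
\calO\ni U\mapsto(\lambda,M,\psi)
\end{equation}
whose value is always a currentless solution with support $\Sigma$. From now on, $\lambda,M,\psi,R,a,b$ are these analytic functions on $\calO$.

For $x\in\Sigma\cap B_{\ell-12}$, call $x+B_{10}$ the \emph{patch} of $x$. The time, $t(e)$, of a link is the smaller of the times of its ends. Say that $x$ is \emph{free} for a time function $t$ if the following holds for all $U$ in a dense open subset of $\calO$. For each link $e$ of the patch, there is a map $g\mapsto U^g\in\calO$, defined for $g$ in a neighborhood of $U_e$ in $G$, such that $U_e^g=g$ and the passage from $U$ to $U^g$ does not change

\smallskip
(i) the other link variables of the patch,

(ii) $\lambda$ and $M$,

(iii) $\psi(y)$, for any $y$ in the patch with $t(y)\le t(e)$.
\smallskip

\noindent We refer to this as \emph{varying the link $e$}.

\begin{lemma}\label{L5.3}
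Some $x_0\in\Sigma\cap B_{\ell-12}$ is free for both time functions.
\end{lemma}

\begin{proof}
Fix a time function and a class of $\bbZ^4$ modulo $61\bbZ^4$. List the points of $\Sigma\cap B_{\ell-12}$ in this class as $x^1,\dots,x^m$, in order of non-decreasing time. The sets $F_1,\dots,F_m$ of links of their patches are disjoint. Let $f=|F_i|\dim G$, which does not depend on $i$. Define analytic maps on $\calO$ by
\begin{align*}
\Theta_0&=\bigl(\lambda,\ M,\ \psi|_{\Sigma\setminus B_{\ell-2}},\ (U_e)_{e\notin F_1\cup\dots\cup F_m}\bigr),\\
\Theta_i&=\bigl(\Theta_{i-1},\ (U_e)_{e\in F_i}\bigr).
\end{align*}
Let $r_i$ be the maximal rank of $\Theta_i$. By analyticity, all these ranks are attained on a dense open set $\calO'$. We have
\[
r_m=\dim\calO,\qquad r_0\le\dim\calO-mf+2+\nu\sigma,\qquad r_i\le r_{i-1}+f.
\]
So $r_i=r_{i-1}+f$ for all but at most $2+\nu\sigma\le(\nu+2)\sigma$ indices $i$.

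We claim that $x^i$ is free whenever $r_i=r_{i-1}+f$. Near $U\in\calO'$, the level set of $\Theta_{i-1}$ through $U$ is a manifold, and the rank condition says that its projection to $G^{F_i}$ is a submersion. Take a local section through $U$, and let only the coordinate $e\in F_i$ vary. This defines $U^g$ obeying (i) and (ii). Moreover, $\psi$ does not change on $B_\ell\setminus B_{\ell-2}$, and the only links that can change are $e$ and those in the $F_j$ with $j>i$.

Let $y$ be in the patch of $x^i$ with $t(y)\le t(e)$. Neither end of $e$ is $\prec y$. If $v$ is in the patch of $x^j$ with $j>i$, then $t(y)-t(v)\le40$ while $|y-v|\ge41$, so $v\not\prec y$. Lemma \ref{L5.2} now gives (iii), proving the claim.

Summing over classes and time functions, the number of points that fail to be free for both is at most $2\cdot61^4(\nu+2)\sigma$. By \eqref{5.5}, this is less than $n_{\ell-12}$.
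\end{proof}

\section{The Absence of Currentless Solutions}\label{s6}

We now get a contradiction by a calculation near $x_0$. All sites mentioned below are within distance $6$ of $x_0$, so that \eqref{5.1}--\eqref{5.4} at these sites involve only the patch of $x_0$. A relation obtained by varying a link holds at first for a dense set of $U$. The relations we derive are closed conditions, so they then hold on all of $\calO$ and can be varied again. The tool we use each time is

\begin{lemma}\label{L6.1}
Let $W\subset\calK$ be a subspace. If $w+gw'\in W$ for all $g$ in a non-empty open subset of $G$, then $w'\in W$. The same is true with $g^{-1}$ in place of $g$.
\end{lemma}

\begin{proof}
By analyticity, the hypothesis holds for all $g\in G$. By \eqref{3.1}, $w\in W$. Now take $g=1$.
\end{proof}

Write $v\gperp w$ if $\jap{v,gw}=0$ for all $g\in G$. This is a linear condition on each of $v$ and $w$, and it is unaffected if either is multiplied by an element of $G$.

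\begin{lemma}\label{L6.2}
$\psi(x)\gperp\gamma_5P_\mu\psi(x+e_\mu)$ for $\mu=1,\dots,4$.
\end{lemma}

\begin{proof}
Pick the time function for which $e_\mu$ is horizontal, and vary the link $(x,x+e_\mu)$. By (iii), $\psi$ does not change at either end. The currents \eqref{4.1} vanish at every $U^g$, so the analytic function $g\mapsto\jap{\psi(x),\gamma_5P_\mu\,g\,\psi(x+e_\mu)}$ has zero differential on an open set. It is therefore constant on $G$, and by \eqref{3.1} the constant is zero.
\end{proof}

For the rest of the section, $t(x)=x_1+x_2$. By (i)--(iii), \eqref{5.1} and \eqref{5.4}, the two kinds of links act as follows.

\smallskip
(H) \emph{Vary a horizontal link $(x,x+n)$.} Then $\psi$ does not change up to time $t(x)$. Among the sites with that time, $R$ can change only at $x$ and $x+n$, and $R(x)$ is a constant minus $g^{\pm1}P_n\psi(x+n)$.

\smallskip
(V) \emph{Vary the link $(y-e_1,y)$ or $(y-e_2,y)$.} Then $\psi$ and $R$ do not change before time $t(y)$, so $a$ and $b$ do not change at time $t(y)$. Among the sites with that time, $\psi$ can change only at $y$. There it is a constant plus $g^{-1}a(y)$ for the first link, and a constant plus $g^{-1}b(y)$ for the second.
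\smallskip

Let $\calK_+=P_2^+\calK$, so that $a(y)\in\calK_+$, while $\gamma_1b(y)=b(y)$. We will use the following consequence of anticommutation. If $P$ and $P'$ are projections $\frac12(1\pm\gamma_\mu)$ with different indices $\mu$, then $PP'P=\frac12P$. In particular,
\begin{equation}\label{6.1}
|P'v|^2=\tfrac12|v|^2\qquad\text{for }v\in P\calK.
\end{equation}

First we show that the solution spreads.

\begin{lemma}\label{L6.3}
There are a site $z$ with $|z-x_0|\le2$ and a $U\in\calO$ at which
\[
a(z),\quad b(z),\quad a(z+e_1-e_3-e_4),\quad a(z+e_1+e_3-e_4)
\]
are all non-zero.
\end{lemma}

\begin{proof}
We claim that if $y\in\Sigma$ and $n$ is horizontal, then, as functions on $\calO$,
\begin{equation}\label{6.2}
a(y+n+e_1)\not\equiv0,\qquad b(y+n+e_2)\not\equiv0.
\end{equation}
Suppose, for example, that $a(y+n+e_1)=2P_2^+R(y+n)$ vanishes identically. Vary the link between $y+n$ and $y$. By (H) and Lemma \ref{L6.1}, $P_2^+P_{-n}\psi(y)\equiv0$, so $P_{-n}\psi(y)\equiv0$ by \eqref{6.1}. By (V), $P_{-n}a(y)\equiv P_{-n}b(y)\equiv0$. By \eqref{6.1} again, $a(y)\equiv b(y)\equiv0$, which contradicts $y\in\Sigma$. The proof for $b$ is the same. Since $a$ and $b$ vanish wherever $\psi$ does, both sites in \eqref{6.2} belong to $\Sigma$.

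Next, $x_0$ has a neighbor in $\Sigma$. Otherwise the equation at $x_0$ would say $(M-\lambda\gamma_5)\psi(x_0)\equiv0$. By (V) and (ii), $M-\lambda\gamma_5$ would then annihilate $a(x_0)$ and $b(x_0)$. But if $v$ is an eigenvector of $\gamma_1$ or $\gamma_2$, then $|(M-\lambda\gamma_5)v|^2=(M^2+\lambda^2)|v|^2$. So $\psi(x_0)=0$, which is false.

It follows that there are $p,\,p+h\in\Sigma$ with $h$ horizontal and $|p-x_0|\le1$. Indeed, this is clear if the neighbor just found is horizontal. If not, we have $y,\,y+e_i\in\Sigma$ with $i\in\{1,2\}$ and one of them equal to $x_0$. Then \eqref{6.2} lets us take $p=y+e_i$ and $h=e_3$.

Put $z=p+e_1+e_2$. Applying \eqref{6.2} twice, starting at $p$ with opposite horizontal steps, gives $a(z)\not\equiv0$ and $b(z)\not\equiv0$. Also,
\[
z+e_1\mp e_3-e_4=(p+h)+(e_2-h)+(e_1\mp e_3)+(e_1-e_4),
\]
so three applications, starting at $p+h$, show that $a\not\equiv0$ at these two sites. Finitely many non-zero analytic functions on the connected set $\calO$ are simultaneously non-zero somewhere.
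\end{proof}

Next we show that Lemma \ref{L6.2} confines the solution to small subspaces. Define
\begin{equation}\label{6.3}
W(x)=\{v\in\calK_+\mid a(x)\gperp\gamma_5\gamma_1v\ \text{ and }\ a(x)\gperp\gamma_5\gamma_4v\}.
\end{equation}

\begin{lemma}\label{L6.4}
Let $m=\pm e_3$ and $x=z+e_1-m-e_4$. Then, for all $U\in\calO$,
\[
a(z)\in W(x),\qquad P_2^+P_mb(z)\in W(x).
\]
\end{lemma}

\begin{proof}
Lemma \ref{L6.2} with $\mu=4$ says
\begin{equation}\label{6.4}
\psi(x)\gperp\gamma_5P_4\psi(x+e_4).
\end{equation}
By \eqref{5.2}, $U(x,x+e_1)P_1\psi(x+e_1)=2P_1P_2^+R(x)$. So Lemma \ref{L6.2} with $\mu=1$ says that $\psi(x)\gperp\gamma_5P_1P_2^+R(x)$. Varying the link $(x,x+e_4)$, we get from (H) that
\begin{equation}\label{6.5}
\psi(x)\gperp\gamma_5P_1P_2^+P_4\psi(x+e_4).
\end{equation}

By (V) at $x$, we may replace $\psi(x)$ by $a(x)$ in \eqref{6.4} and \eqref{6.5}. By (V) at $x+e_4$, we may then replace $\psi(x+e_4)$ by $a(x+e_4)$. For $v\in\calK_+$, we have $P_2^+P_4v=\frac12v$, and $a(x)\gperp\gamma_5v$ holds automatically because $\gamma_5\calK_+\perp\calK_+$. So the two relations reduce to $a(x+e_4)\in W(x)$, that is,
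\begin{equation}\label{6.6}
P_2^+R(z-m)\in W(x).
\end{equation}

The space $W(x)$ is determined by $a(x)=2P_2^+R(z-m-e_4)$. By (H), this does not change when we vary the link $(z-m,z)$. So \eqref{6.6} gives $P_2^+P_m\psi(z)\in W(x)$.

The site $z$ has the same time as $z-m-e_4$ and is not one of its neighbors. So by (V), $W(x)$ also does not change when we vary $(z-e_1,z)$ or $(z-e_2,z)$. We conclude that $W(x)$ contains $P_2^+P_ma(z)=\frac12a(z)$ and $P_2^+P_mb(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5.1}]
The orthogonal maps $I_3=\gamma_1\gamma_3$ and $I_4=\gamma_1\gamma_4$ preserve $\calK_+$, anticommute and square to $-1$. Call a subspace of $\calK_+$ \emph{stable} if it is invariant under $G$ and $I_4$.

Let $W\ne0$ be stable. Then $W'=W+I_3W$ is invariant under $G$, $I_3$ and $I_4$. So $W'+\gamma_1W'$ is invariant under $G$ and all the $\gamma_\mu$, and by irreducibility it is $\calK$. Applying $P_2^+$, we find
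\begin{equation}\label{6.7}
W+I_3W=\calK_+.
\end{equation}
Thus $\dim W\ge\frac12\dim\calK_+$. The orthogonal complement of $W$ in $\calK_+$ is also stable. So a non-zero proper stable subspace has dimension exactly $\frac12\dim\calK_+$ and, by \eqref{6.7}, obeys
\begin{equation}\label{6.8}
W\cap I_3W=0.
\end{equation}

Take $z$ and $U$ from Lemma \ref{L6.3}, and let $W_\pm=W(z+e_1\mp e_3-e_4)$. These spaces are stable, since $\gamma_1I_4=\gamma_4$ and $\gamma_4I_4=-\gamma_1$. They are proper, since $a(z+e_1\mp e_3-e_4)\ne0$ and $\gamma_5\gamma_1$ maps $\calK_+$ onto itself. By Lemma \ref{L6.4}, the stable space $W_+\cap W_-$ contains $a(z)\ne0$. Comparing dimensions, $W_+=W_-\equiv W$.

By Lemma \ref{L6.4} again, $W$ contains both vectors $P_2^+(1\mp\gamma_3)b(z)$. So it contains $v=P_2^+b(z)$, which is non-zero by \eqref{6.1}. It also contains
\[
P_2^+\gamma_3b(z)=P_2^+\gamma_3\gamma_1b(z)=-I_3v.
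\]
This contradicts \eqref{6.8}. So the family \eqref{5.6} does not exist, and the theorem is proven.
\end{proof}

\section{Proofs of the Main Theorems}\label{s7}

\begin{proof}[Proof of Theorem \ref{T3.2}]
Take $L$ from Theorem \ref{T5.1}, and let $L_0=2L+2$ and $\kappa=2|B_L|$. For a gauge field $U$ on $B_L$, let
\begin{equation}\label{7.1}
c(U)=\min\Bigl\{\norm{(H-\lambda)\psi}_{\ell^2(B_{L-1})}+\sum_{e\subset B_L}|J_e(\psi)|\Bigr\}.
\end{equation}
The minimum is over the compact set where $M\in I$, $|\lambda|\le|M|+4$, $|\psi(0)|=1$ and $\norm{\psi}^2_{\ell^2(B_L)}\le\kappa$. Enlarging $I$, we may suppose that it is a union of two intervals. Then $c$ is continuous and semialgebraic, and by Theorem \ref{T5.1} it is positive almost everywhere.

On the torus, let $c_x$ be $c$ evaluated on the gauge field in $x+B_L$. By Lemma \ref{LA.2} and $K$-regularity, there is an $s>0$, independent of $K$, with
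\begin{equation}\label{7.2}
\bbP(c_x<\delta)\le C_1\delta^s\qquad\text{for all }\delta>0.
\end{equation}

We now separate good and bad cubes, a device familiar from Kovrijkine \cite{Kov}. Let $\psi$ be a normalized eigenvector of $H$. Call $x$ good if $\norm{\psi}^2_{\ell^2(x+B_L)}\le\kappa|\psi(x)|^2$. The other sites carry total weight at most $|B_L|/\kappa=\frac12$. At a good site, \eqref{7.1} and homogeneity give
\[
c_x|\psi(x)|^2\le\sum_{e\subset x+B_L}|J_e(\psi)|.
\]
Therefore,
\[
\frac12\le\sum_{x:\,c_x<\delta}|\psi(x)|^2+\frac{|B_L|}{\delta}\sum_e|J_e(\psi)|.
\]

Sum this over those members of an orthonormal eigenbasis whose eigenvalues lie in $S$. Using $\sum_i|\psi_i(x)|^2=\nu$ and \eqref{4.2},
\[
\frac12\Tr\chi_S(H)\le\nu\,\#\{x\mid c_x<\delta\}+\frac{|B_L|}{\delta}\sum_e\Phi_e(S).
\]
By \eqref{7.2} and Lemma \ref{L4.1},
\[
\bbE\Tr\chi_S(H)\le C_2|\Lambda|\bigl(\delta^s+\delta^{-1}|S|\bigr).
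\]
Take $\delta=|S|^{1/(1+s)}$, or let $\delta\downarrow0$ if $|S|=0$. This is \eqref{3.4}, with $\alpha=s/(1+s)$, for the summand $\calK$. Finally, take the smallest $\alpha$ and the largest $L_0$ over the finitely many summands. This is allowed because \eqref{3.4} is trivial when $|S|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3.3}]
Use the variables $U(x,x+e_\mu)$ with $x\in\{1,\dots,n\}^4$ as a gauge field on the torus of side $n$. Its law is $K$-regular. Let $k_n$ be the expected normalized eigenvalue counting measure of the resulting operator.

The diagonal entries of $H^j$ on the torus and on $\bbZ^4$ agree at sites farther than $j$ from the boundary of the cube. So the moments of $k_n$ converge to those of $k$, and since the supports are uniformly bounded, $k_n\to k$ weakly. For open $S$, it follows that $k(S)\le\liminf k_n(S)\le C|S|^\alpha$. Outer regularity extends this to Borel sets.

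So $k$ has a compactly supported density, $\rho$. Taking $S=\{\rho>u\}$ gives $u|S|\le C|S|^\alpha$, that is, $|S|\le(C/u)^{1/(1-\alpha)}$. This implies the $L^p$ statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3.4}]
Part (a) is Markov's inequality. For (b), a polynomial $q$ of degree at most $j$ has $q(H)(0,y)=0$ when $|y|_1>j$. So the sum in (b) is at most $4N\int|\sgn-q|^2dk$. Let $f$ equal $\sgn$ off $[-\delta,\delta]$ and be linear on that interval. By Jackson's theorem, we can choose $q$ with $|f-q|\le C/(\delta j)$ on $[-|M|-4,|M|+4]$. The integral is then at most a constant times $\delta^\alpha+(\delta j)^{-2}$. Take $\delta=j^{-1/2}$.
\end{proof}

\section{Some Conjectures and Problems}\label{s8}

Our exponent comes from the {\L}ojasiewicz inequality, and we see no reason to think that it reflects the truth. To use $\rho(0)$ as an order parameter, one would like to know more than we have proven.

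\begin{conjecture}
For the measures of Proposition \ref{P3.1} and $M\ne0$, \eqref{3.4} holds with $\alpha=1$, and $\rho$ is continuous.
\end{conjecture}

The proof of Lemma \ref{L6.2} uses that a horizontal link does not influence the solution at its own ends. A clover term destroys this.

\begin{problem}
Extend Theorem \ref{T3.2} to clover improved and domain wall operators.
\end{problem}

Section \ref{s6} needs two horizontal directions, and in two dimensions there are none.

\begin{problem}
Does the analog of Theorem \ref{T5.1} hold in dimensions two and three?
\end{problem}

\appendix

\section{Semialgebraic Sets}\label{sA}

A compact group of matrices is a real algebraic set. So a finite product, $X$, of copies of $G$ is both a semialgebraic set and a compact connected real analytic manifold. We use the following standard facts; see \cite[Chapters 2 and 9]{BCR} and \cite[Chapter 6]{vdD}.

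\smallskip
(a) Sets and functions defined from semialgebraic ones by first order formulas, for example by projecting or minimizing, are semialgebraic.

(b) A semialgebraic subset of $X$ either has non-empty interior in $X$, or lies in the zero set of a polynomial that does not vanish identically on $X$. In the second case it has Haar measure zero.

(c) A semialgebraic surjection has a semialgebraic section. A semialgebraic map on a semialgebraic open subset of $X$ is real analytic on a dense open subset.

(d) ({\L}ojasiewicz) If $f$ and $p$ are continuous semialgebraic functions on $X$, and $p$ vanishes wherever $f$ does, then $|p|^j\le C|f|$ for some $j$ and $C$.
\smallskip

The first three immediately give

\begin{lemma}\label{LA.1}
Let $Z\subset X\times\bbR^n$ be semialgebraic, and suppose that its projection to $X$ has positive measure. Then $Z$ contains the graph of a real analytic map defined on a non-empty connected open subset of $X$.
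\end{lemma}

\begin{lemma}\label{LA.2}
Let $c\ge0$ be a continuous semialgebraic function on $X$ that is positive almost everywhere. Then there are $C$ and $s>0$ so that $\{c<\delta\}$ has Haar measure at most $C\delta^s$ for all $\delta>0$.
\end{lemma}

\begin{proof}
By (b) and (d), $|p|^j\le Cc$ for some polynomial $p\not\equiv0$ on $X$. So it suffices to prove the bound for $|p|$.

Since $p$ is analytic and $X$ is connected, $p$ vanishes to finite order at each of its zeros. Thus each zero has a coordinate box around it on which some derivative $\partial_1^mp$, $m\ge1$, is bounded away from zero. On each line in the first coordinate direction, the set where $|p|<\delta$ then has length at most $C\delta^{1/m}$. Fubini's theorem and compactness complete the proof.
\end{proof}

Estimates of this type have a long history in the spectral theory of Schr\"odinger operators; see Bourgain \cite{Bou1}.

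\end{document}
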